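\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{const}{Construction}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Optimal Coverings of Subspaces\\ Beyond Normal Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cC_q(n,k,r)$ be the least number of $k$-dimensional subspaces of
$\F_q^n$ which cover all the $r$-dimensional subspaces. For fixed
$t=n-k$, finding this number is the $q$-analog of Tur\'an's hypergraph
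problem. Normal spreads solve it when $n\ge (r+1)t$. We find the exact
value for every $q$, every $t\ge3$, every $r\ge Ct^2$, and all
$n\ge t\lceil (r+1)/2\rceil$, where $C$ is an absolute constant. This halves
the classical threshold. The optimal designs come from scattered subspaces.
The lower bound rests on a structure theorem which holds for arbitrarily
large $r$ once $n-r\ge Ct^3$: almost all blocks of an optimal design
are kernels of maps from a single $\F_{q^t}$-linear space. It also gives
the first two terms of the $q$-Tur\'an density for every $t\ge3$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\cG_q(n,k)$ be the Grassmannian of
$k$-dimensional subspaces of $\F_q^n$. Its size is the Gaussian
coefficient $\gb nk$, which is less than $4q^{k(n-k)}$. We write
$[a]_Q=(Q^a-1)/(Q-1)$, and $[a]$ for $[a]_q$.

A \emph{$q$-covering design} $\C_q(n,k,r)$ is a subset of $\cG_q(n,k)$,
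whose members are called \emph{blocks}, such that every $r$-dimensional
subspace lies in a block. The least number of blocks is denoted by
$\cC_q(n,k,r)$, and a design of this size is \emph{optimal}. These designs
are the covering counterpart of the codes used in network
coding~\cite{KoKs}. They were studied in~\cite{Etz,EtVa,Pav}. For fixed $q,k,r$
and large $n$, the number $\cC_q(n,k,r)$ is known
asymptotically~\cite{BlEt}, and it is known exactly when the divisibility
conditions for a Steiner structure hold~\cite{KSS}.

In projective geometry the problem is older, and it is studied at the other
end of the range. Throughout the paper we set
$$
t=n-k,\qquad s=n-r,\qquad Q=q^t,\qquad \delta=(r+1)t-n .
$$
The duals of the blocks are $t$-dimensional subspaces, and every
$s$-dimensional subspace contains one of them. Such a family is called a
\emph{blocking set}, or a \emph{$q$-Tur\'an design}. Bose and
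Burton~\cite{BoBu} solved the case $t=1$. Beutelspacher and
Ueberberg~\cite{BeUe} solved the case $\delta\le0$ for all $t$. For
$\delta>0$ the work has concentrated on lines, $t=2$~\cite{EiMe,KNS,Met}.
For $t\ge3$, $2\le r<k$ and $\delta>0$ we know of no exact values in the
literature other than those given by Steiner structures.

In this paper we treat every $t\ge3$ and every $q$. Define
\begin{equation}\label{eq:Phi}
\Phi(\delta)=[r+1]_Q+q[r][\delta]-(Q+1)\bigl[\lfloor\delta/t\rfloor\bigr]_Q .
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that, for an absolute constant $C$,
$$
\cC_q(n,n-t,r)=\Phi(\delta)\qquad\text{if } r\ge Ct^2 \text{ and }
t\left\lceil\tfrac{r+1}2\right\rceil\le n\le (r+1)t .
$$
For smaller $n$, as long as $s\ge Ct^3$, the number $\Phi(\delta)$ remains
a lower bound and its first two terms are asymptotically correct. The
proof follows the pattern of the stability method~\cite{Sim}. We first show
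that an optimal design is close to a linear one, then that the remaining
blocks are wasteful, and finally we optimize over the linear designs.

Section~\ref{sec:known} recalls the known bounds, and
Section~\ref{sec:concepts} introduces linear systems and scattered
subspaces. Section~\ref{sec:upper} contains the constructions and
Section~\ref{sec:structure} the structure theorem. The lower bound and its
consequence for densities are proved in Section~\ref{sec:value}. Some small
parameters are tabulated in Section~\ref{sec:tables}, and open problems
are listed in Section~\ref{sec:conclusion}.

\section{Known Bounds}
\label{sec:known}

The $q$-analog of the Sch\"onheim bound~\cite{EtVa} is
\begin{equation}\label{eq:sch}
\cC_q(n,k,r)\ge\frac{q^n-1}{q^k-1}\,\cC_q(n-1,k-1,r-1).
\end{equation}
The theorem of Bose and Burton states that $\cC_q(k+1,k,r)=[r+1]$. This
value is attained by a \emph{pencil}, that is, by all the hyperplanes
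through a subspace of dimension $k-r$.

A spread is \emph{normal} if the span of any two of its members is a union
of members. A normal spread of $t$-dimensional subspaces, in a space of
dimension at least $3t$, consists of the one-dimensional subspaces for some
$\F_Q$-vector space structure~\cite{BaCo,Seg}. We rely on the equality
case of the next theorem, so we include a short proof.

\begin{theorem}[\cite{BeUe}]\label{thm:BU}
A $q$-covering design $\C_q(n,n-t,j)$ has at least $[j+1]_Q$ blocks. If
equality holds, then the duals of the blocks form a normal spread of a
subspace of dimension $(j+1)t$.
\end{theorem}
\begin{proof}
The case $j=0$ is trivial. Let there be $b$ blocks, and let $x(v)$ of them
contain the vector $v$. These blocks cover all subspaces of dimension
$j-1$, so $x(v)\ge[j]_Q$ by induction. The mean of $x$ is $b/Q$ and
$x(0)=b$. Hence $b>Q[j]_Q$, which is the bound.

Suppose that $b=[j+1]_Q$. Then $y=x-[j]_Q$ lies between $0$ and $Q^j$ and
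has mean $1/Q$, so $\mathbb E y^2\le Q^{j-1}$. Two blocks meet in
codimension at most $2t$, so $\mathbb E y^2\ge b(Q-1)/Q^2+Q^{-2}=Q^{j-1}$.
Thus equality holds in both estimates. The duals therefore meet pairwise
trivially, $y$ takes only the values $0$ and $Q^j$, and the intersection
of all blocks has codimension $(j+1)t$. So the duals form a spread. If
$j\ge2$, any two blocks share a vector $v$ which is not in all blocks. Then
$x(v)=[j]_Q$, and normality follows by induction from the blocks through~$v$.
\end{proof}

Normal spreads attain this bound whenever $n\ge(j+1)t$. Two known results
with $\delta>0$ agree with (\ref{eq:Phi}). For $t=2$ and $\delta=1$, the
exact value found by Eisfeld and Metsch~\cite{EiMe} is $\Phi(1)$. For
$q=r=2$ and $\delta=t$, Etzion's upper bound
$\cC_2(2k,k,2)\le 2^{2k}+6(2^k-1)$~\cite{Etz} is $\Phi(t)$.

\section{Basic Concepts for the Construction}
\label{sec:concepts}

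\subsection{Linear systems}

Let $V$ be an $n$-dimensional space over $\F_q$, let $K=\F_Q$, and let
$\Tr$ be the trace from $K$ to $\F_q$. Dimensions are over $\F_q$ unless
$K$ is indicated. The set $\Hom(V,K)$ of $\F_q$-linear maps is a
$K$-space. Put $\pi(f)=\Tr\circ f\in V^*$. For a $K$-subspace $F$ of
$\Hom(V,K)$, let $N_F$ be the common kernel of its elements. Then
$\pi(F)=N_F^\perp$, and so
\begin{equation}\label{eq:codim}
\codim N_F=t\dim_KF-\dim(F\cap\ker\pi).
\end{equation}

A \emph{linear system} is a $K$-subspace $E$ of $\Hom(V,K)$ with
$\dim_KE=r+1$. In other words, it is a $K$-linear rank-metric code. Its
$K$-subspaces of dimension one and two are called \emph{points} and
\emph{lines}. Vanishing on an $r$-dimensional subspace imposes $r$ linear
conditions over $K$. Hence \emph{every $r$-dimensional subspace lies in
$N_P$ for some point $P$}.

Let $Z=E\cap\ker\pi$, so that $\dim Z\ge\delta$. The \emph{weight} of a
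point $P=Kf$ is $w(P)=\dim(P\cap Z)$. We have
$$
\dim N_P=k+w(P),\qquad \dim f(V)=t-w(P),\qquad \sum_P[w(P)]=[\dim Z].
$$
In particular $w(P)\le t-1$. A point is \emph{good} if its weight is zero,
and \emph{bad} otherwise. A line $L$ is \emph{heavy} if $\dim(L\cap Z)=t$,
or equivalently if $\dim N_L=k$.

\subsection{Scattered subspaces}

An $\F_q$-subspace $Y$ of $E$ is \emph{scattered} if it meets every point in
dimension at most one. Write $KY$ for its $K$-span. If $Y$ is scattered and
$\lambda\in K\setminus\F_q$, then $Y\cap\lambda Y=0$. This gives the bound
of Blokhuis and Lavrauw~\cite{BlLa},
\begin{equation}\label{eq:BL}
\dim Y\le \tfrac t2\dim_K KY .
\end{equation}

\begin{lemma}\label{lem:scat}
If $t\ge3$ and $Z$ is scattered, then there are at most
$[\lfloor\dim Z/t\rfloor]_Q$ heavy lines.
\end{lemma}
\begin{proof}
Two heavy lines cannot meet, since they would span a plane meeting $Z$ in
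dimension at least $2t-1>3t/2$. Choose a maximal family of heavy lines whose
sum $W$ is direct, say with $a$ members. By (\ref{eq:BL}),
$\dim(Z\cap W)=at$. Every heavy line $L$ meets $W$. If $L\not\subseteq W$,
then $W+L$ has $K$-dimension $2a+1$ and meets $Z$ in dimension at least
$at+t-1$, contrary to (\ref{eq:BL}). So the subspaces $Z\cap L$ form a
partial spread of $Z\cap W$, and there are at most $[a]_Q$ of them.
\end{proof}

\section{Upper Bounds on $\cC_q(n,n-t,r)$}
\label{sec:upper}

The first construction uses a scattered subspace of pseudoregulus
type~\cite{LMPT}. The omission of the subspaces $N_L$ is modeled on the
design $\C_2(2k,k,2)$ of~\cite{Etz}.

\begin{const}\label{con:main}
Let $t\ge2$, $k>r\ge1$ and $0\le\delta\le t\lfloor(r+1)/2\rfloor$. Write
$\delta=mt+b$ with $0\le b<t$, and fix a $b$-dimensional subspace $B$ of $K$.
Let $Z\subseteq K^{r+1}$ consist of the vectors
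$$
(x_1,x_1^q,\dots,x_m,x_m^q,y,y^q,0,\dots,0),\qquad x_i\in K,\ y\in B,
$$
where $y,y^q$ are omitted if $b=0$. Let $V$ be the set of $v\in K^{r+1}$
with $\Tr(z\cdot v)=0$ for all $z\in Z$. Then $\dim V=n$. The maps
$v\mapsto c\cdot v$, $c\in K^{r+1}$, form a linear system with
$E\cap\ker\pi=Z$. It is scattered, because $\lambda x^q=(\lambda x)^q$
with $x\ne0$ forces $\lambda\in\F_q$.

For $0\ne x\in K^m$, the vectors $(x_1,0,x_2,0,\dots)$ and
$(0,x_1^q,0,x_2^q,\dots)$ span a heavy line. In this way we get $[m]_Q$
disjoint lines, which we call \emph{special}. The blocks are as follows.
\begin{itemize}
\item For a good point $P$ on no special line, take $N_P$.
\item For a bad point $P$ on no special line, take a pencil in $N_P$.
\item For a special line $L$, choose $D\subset D'\subseteq N_L$ of
dimensions $k-r-1$ and $k-r+1$. Assign to each of the $[t]$ bad points $P$ of
$L$ a subspace $D_P$ strictly between $D$ and $D'$, so that all $q+1$ such
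subspaces are used. Take the hyperplanes of $N_P$ through $D_P$, except $N_L$.
\end{itemize}
\end{const}

\begin{theorem}\label{thm:upper}
Construction~\ref{con:main} gives a $q$-covering design $\C_q(n,k,r)$.
Hence $\cC_q(n,k,r)\le\Phi(\delta)$ for its parameters.
\end{theorem}
\begin{proof}
Let $\dim U=r$ and $U\subseteq N_P$. If $P$ is on no special line, then $U$
is covered. Let $P$ lie on the special line $L$. If $U\not\subseteq N_L$,
then $P$ is bad, and $U$ lies in a member of its pencil other than $N_L$. If
$U\subseteq N_L$, then $U+D$ lies in a hyperplane $H$ of $N_L$. This
hyperplane contains some $D_{P'}$, and $q$ of the hyperplanes of $N_{P'}$
through $H$ are blocks.

One block for each good point and a pencil for each bad point would give
$[r+1]_Q+q[r][\delta]$ blocks. We save one block for each point of a special
line.
\end{proof}

For larger $\delta$ we use a random system.

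\begin{theorem}\label{thm:random}
If $s\ge t$, then
$$
\cC_q(n,k,r)\le[r+1]_Q\Bigl(1+q[r][t]q^{-n}+2q^{2(t-s)}\Bigr)
\le(1+4q^{t-s})[r+1]_Q .
$$
\end{theorem}
\begin{proof}
Choose $f_0,\dots,f_r\in\Hom(V,K)$ uniformly and independently. For each
point $Kc$ of $K^{r+1}$ the map $\sum c_if_i$ is uniform, and the kernels of
these maps cover all $r$-dimensional subspaces. A kernel has dimension $k+w$
with probability at most $\gb tw q^{-wn}$. We replace it by its $\gb{r+w}r$
subspaces of dimension $k$ through a fixed subspace of dimension $k-r$. The
expected number of blocks for one point is at most
$1+q[r][t]q^{-n}+16\sum_{w\ge2}q^{w(t-s-w)}$.
\end{proof}

\section{The Structure of Optimal Designs}
\label{sec:structure}

In this section and the next we assume that $t\ge3$, $\delta\ge1$ and
$s\ge Ct^3$, where $C$ is a sufficiently large absolute constant. Put
$$
j=\lfloor s/t\rfloor-3,\qquad \epsilon=4/j,\qquad \eta=4Q^{-j-2}.
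$$
Then $Q\ge8$, $j\le r$, and $j/t^2$ is as large as we wish. Let $\B$ be an
optimal design in $V$. By Theorems~\ref{thm:BU} and~\ref{thm:random},
$[r+1]_Q\le|\B|\le(1+\eta)[r+1]_Q$.

Call a $K$-subspace $F$ of $\Hom(V,K)$ \emph{full} if $\pi$ is injective on
$F$, and the blocks containing $N_F$ are exactly the kernels of the nonzero
elements of $F$. A nonzero subspace of a full space is full. So is each
\emph{conjugate} $\{\gamma\circ f: f\in F\}$, where
$\gamma\in\mathrm{Gal}(K/\F_q)$. A tuple of blocks is \emph{full} if it
consists of the kernels of a basis of a full space.

\begin{lemma}\label{lem:conj}
Full spaces $F,F'$ with $N_F=N_{F'}$ and $\dim_KF\ge2$ are conjugate. If they
share a point, then they are equal.
\end{lemma}
\begin{proof}
The bijection $\psi:F\to F'$ defined by $\pi\psi=\pi$ takes points to points.
For $\lambda\in K$, the additive map $f\mapsto\psi^{-1}(\lambda\psi(f))$
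preserves every point of $F$, so it is a scalar. Thus $\psi$ is semilinear
with respect to some $\gamma$, and $\pi\psi=\pi$ gives
$\psi(f)=\gamma\circ f$. The elements of a common point are fixed by $\psi$,
and this forces $\gamma=1$.
\end{proof}

Let $T$ be a uniformly random sequence of $r-j$ vectors of $V$, and let
$\B_T$ be the set of blocks containing them. These blocks cover all
$j$-dimensional subspaces, so $|\B_T|\ge[j+1]_Q$. Call $T$ \emph{tight} if
equality holds.

\begin{lemma}\label{lem:tight}
The sequence $T$ is tight with probability at least $3/4$. At least
$(1-\epsilon)|\B|^4$ quadruples of blocks are full.
\end{lemma}
\begin{proof}
The first claim follows from Markov's inequality, since
$$
\mathbb E|\B_T|=|\B|Q^{j-r}\le[j+1]_Q+\frac{1+4/Q}{Q-1}<[j+1]_Q+\frac14 .
$$
Let $T$ be tight. By Theorem~\ref{thm:BU}, the duals of the blocks in $\B_T$
are the points of a $K$-space $\Sigma\subseteq V^*$ with $\dim_K\Sigma=j+1$.
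For $\sigma\in\Sigma$ define $f_\sigma$ by
$\Tr(\lambda f_\sigma(v))=(\lambda\sigma)(v)$ for all $\lambda\in K$. The maps
$f_\sigma$ form a full space. Hence the number of full $(j+1)$-tuples in
$\B_T$ is at least
$$
\prod_{i=0}^j\frac{Q^{j+1}-Q^i}{Q-1}\ge0.85\Bigl(\frac{Q^{j+1}}{Q-1}\Bigr)^{j+1}.
$$
A given full $(j+1)$-tuple lies in $\B_T$ with probability
$Q^{-(j+1)(r-j)}$. So the number of full $(j+1)$-tuples is at least
$$
\tfrac34\cdot0.85\,\bigl(Q^{r+1}/(Q-1)\bigr)^{j+1}\ge\tfrac12|\B|^{j+1}.
$$
Subtuples of full tuples are full, and disjoint subtuples of a random tuple
are independent. The proportion $p$ of full quadruples therefore satisfies
$p^{\lfloor(j+1)/4\rfloor}\ge1/2$, and so $p\ge1-\epsilon$.
\end{proof}

\begin{theorem}\label{thm:structure}
There is a linear system $E$ with the following two properties.
\begin{enumerate}
\item[(a)] For all but at most $11\epsilon[r+1]_Q$ points $P$, the subspace
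$N_P$ is a block.
\item[(b)] If $D\subseteq V$ has codimension at most $t$ and $0\le a<t$, then
at most $q^{2t^2+(r-j)a}$ maps $f\in E$ satisfy $\dim f(D)\le a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose blocks $X_0,X_1$ which begin at least $(1-\epsilon)|\B|^2$ full
quadruples. Fix a full space $F_1$ spanned by two maps with kernels $X_0$ and
$X_1$. Let $A$ be the set of maps $f$ for which $F_1+Kf$ is full of
$K$-dimension three. By Lemma~\ref{lem:conj}, elements of $A$ with the same
kernel are proportional. So $|A|\le(Q-1)|\B|$.

The full space of a quadruple $(X_0,X_1,X,X')$ has a conjugate which contains
$F_1$. If $f$ and $f'$ are elements of this conjugate with kernels $X$ and
$X'$, then $f$, $f'$ and $f+f'$ lie in $A$. Hence at least
$(1-\epsilon)(Q-1)^2|\B|^2$ pairs in $A^2$ have their sum in $A$. In
particular $|A|\ge(1-\epsilon)(Q-1)|\B|$.

We now apply a standard argument on almost closed sets, which goes back to
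Fournier~\cite{Fou}. Let $\rho(x)$ be the proportion of $f\in A$ with
$f+x\notin A$. The function $\rho$ is subadditive and invariant under $K^*$,
and its mean on $A$ is at most $\epsilon$. Put
$$
A'=\{x\in A:\rho(x)\le0.1\},\qquad E=\{x\in\Hom(V,K):\rho(x)\le0.2\}.
$$
Then $|A'|\ge(1-10\epsilon)|A|$. If $\rho(x)\le0.4$, then some $f\in A'$ has
$f+x\in A'$, and so $x\in E$. Thus $E$ is a $K$-subspace containing $A'$. From
$\sum_x(1-\rho(x))=|A|$ we get $|E|\le1.25|A|$. It follows that
$Q^{r+1}/2\le|E|\le2Q^{r+1}$, so $\dim_KE=r+1$.

Let $\mathcal P'$ be the set of points spanned by elements of $A'$. Their
kernels are distinct and form a set $\B'\subseteq\B$ with
$|\B'|\ge(1-11\epsilon)|\B|$. This proves (a).

For (b), let $E_T$ be the space of maps in $E$ which vanish on $T$. Count the
blocks of $\B_T\setminus\B'$ together with the good points of $E_T$ outside
$\mathcal P'$. The expected count is at most
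$22\epsilon|\B|Q^{j-r}\le44\epsilon Q^j$. So we may fix a tight $T$ for which
the count is less than $Q^j/2$. Then $\pi(E_T)$ contains more than half of the
members of the spread of $\Sigma$, and hence it contains $\Sigma$. With
$d=\dim_KE_T$, this gives
$$
\dim(Z\cap E_T)\le(d-j-1)t .
$$
So $E_T$ has at most $Q^{d-j-1}$ bad points, at most $[j+1]_Q$ points of
$\mathcal P'$, and fewer than $Q^j/2$ other points. If $d\ge j+2$, these
numbers add up to less than $[d]_Q$. Hence $d=j+1$ and $Z\cap E_T=0$. That is,
every nonzero $f\in E$ which vanishes on $T$ maps onto $K$.

Let $M\subset K$ have dimension $a<t$. By the last statement, a map $f\in E$
with $f(V)\subseteq M$ is determined by its values on $T$. So there are at
most $q^{(r-j)a}$ such maps. A map with $f(D)\subseteq M$ induces one of at
most $q^{t^2}$ maps $V/D\to K/M$, and there are at most $q^{t^2}$ choices
for $M$. This proves~(b).
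\end{proof}

\section{On the Value of $\cC_q(n,n-t,r)$}
\label{sec:value}

We keep $\B$ and $E$ as in Theorem~\ref{thm:structure}, and put
$\xi=2q^{2t^2-j}$.

\subsection{The cost of a point}

We first need a counting version of the theorem of Bose and Burton, in which
tuples that are dependent over $K$ are ignored.

\begin{lemma}\label{lem:BB}
Let $\varphi:N\to K^r$ be $\F_q$-linear, and suppose that $\varphi(N)$ spans
$K^r$ over $K$ and has dimension at least $r+2$. Let $\cF$ be a set of at most
$[r+1]-d$ hyperplanes of $N$, where $d\ge1$, which includes every hyperplane
whose image does not span $K^r$. Then a random tuple in $N^r$ is mapped to a
basis of $K^r$, and lies in no member of $\cF$, with probability at least
$d\,q^{-r-28}$.
\end{lemma}
\begin{proof}
First suppose that $N\subseteq K^r$, and let $\nu=\dim N$. Let $\Gamma$ be the
set of $r$-dimensional subspaces of $N$ which lie in no member of $\cF$.

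Choose a random flag of subspaces of dimensions $r+2$, $r+1$ and $r$. The first
lies in no member with probability at least $1-[r+1]q^{-r-2}\ge1/2$. Given
this, the second lies in no member with probability at least
$1-[r+1]/[r+2]\ge1/2$. Given this, the third lies in no member with probability
at least $d/[r+1]$. So $\Gamma$ has density at least $d/(8q^r)$.

Let $\Gamma_e$ consist of the $U\in\Gamma$ with $\dim_KKU=r-e$. We claim that
\begin{equation}\label{eq:switch}
|\Gamma_e|\le q^{7-e}|\Gamma_{e-1}|\qquad(e\ge1).
\end{equation}
Let $U\in\Gamma_e$. There is a relation $\sum_{i=1}^h\lambda_iy_i=0$ with
$h\ge2$, in which both the $\lambda_i\in K$ and the $y_i\in U$ are independent
over $\F_q$. A hyperplane $S$ of $U$ which misses some $y_i$ has $KS=KU$. So
$KS\ne KU$ for at most $[r-2]\le[r]/q^2$ hyperplanes. Each member of $\cF$
contains exactly one hyperplane of $U$, and $|\cF|\le q[r]$. So at most
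$q[r]/(q+1)$ hyperplanes of $U$ lie in more than $q$ members. This leaves at
least $[r]q^{-4}$ hyperplanes $S$ which have $KS=KU$ and lie in at most $q$
members.

For such an $S$, the subspace $N\cap KS$ has codimension at least $e$ in $N$.
Its codimension is also at least two, since otherwise it would be a member of
$\cF$ containing $U$. At most $q$ hyperplanes and one subspace of codimension
at least two leave uncovered a proportion at least
$(q-1)/q^2-(q-1)/q^3\ge q^{-3}$ of $N$. So there are at least $q^{\nu-3}$
vectors $y$ outside $KS$ and outside all members through $S$. For each of them,
$U'=S+\F_qy$ lies in $\Gamma_{e-1}$.

Count the triples $(U,S,U')$ obtained in this way. Each $U$ is in at least
$[r]q^{\nu-7}/(q^r-q^{r-1})$ of them. Each $U'$ is in at most
$[r]q^{\nu-e}/(q^r-q^{r-1})$ of them, because $U\subseteq N\cap KS$. This
proves (\ref{eq:switch}).

It follows that $|\Gamma|\le|\Gamma_0|\sum_eq^{e(13-e)/2}\le q^{23}|\Gamma_0|$.
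A random $r$-tuple is independent over $\F_q$ with probability at least $1/2$.
So in this case the required probability is at least $d\,q^{-r-27}$.

In general, choose a random complement $N'$ of $\ker\varphi$ in $N$. With
probability at least $1-[r+1]q^{-r-2}\ge1/2$ it lies in no member. The first
case then applies to $N'$ and the traces of the members on it. The required
probability for $N$ is the average of those for the subspaces $N'$, and the
lemma follows.
\end{proof}

A point $P$ is \emph{minimal} if $N_P\subseteq N_{P'}$ holds only for $P'=P$.
These are the minimal codewords of the rank-metric code $E$~\cite{ABNR}. Let
$\ell(P)$ be the number of heavy lines through $P$. The \emph{cost} of $P$ is
$$
\kappa(P)=\begin{cases}
0&\text{if $P$ is not minimal},\\
1&\text{if $P$ is minimal and $w(P)=0$},\\
[r+1]-\ell(P)&\text{if $P$ is minimal and $w(P)=1$},\\
q^{rw(P)}/4&\text{if $P$ is minimal and $w(P)\ge2$}.
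\end{cases}
$$
A block is \emph{stray} if it lies in no $N_P$.

\begin{lemma}\label{lem:cost}
If $\B$ has $\sigma$ stray blocks, then $|\B|\ge\sum_P\kappa(P)+\sigma/2$.
\end{lemma}
\begin{proof}
Let $b(P)$ be the number of blocks which lie in $N_P$ and in no other $N_{P'}$.
Put $d(P)=\max\{0,\kappa(P)-b(P)\}$. Since $|\B|\ge\sum b(P)+\sigma$, it is
enough to prove that $\sum d(P)\le\sigma/2$.

Let $d(P)>0$, so that $P$ is minimal. Evaluating a basis of a complement of $P$
in $E$ gives a map $\varphi:N_P\to K^r$, whose image spans $K^r$ by minimality.
Let $\Omega_P$ be the set of tuples in $N_P^r$ which are mapped to a basis.
Choosing the entries one at a time shows that $\Omega_P$ has density at least
$\prod_{i\ge1}(1-q^{-i})>1/4$ in $N_P^r$.

The point $P$ is the only one which vanishes on a tuple of $\Omega_P$. So the
sets $\Omega_P$ are disjoint, and a block containing such a tuple is either
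stray or counted by $b(P)$. Let $R_P$ be the set of tuples of $\Omega_P$ which
lie in none of the $b(P)$ blocks. All of $R_P$ is covered by stray blocks. We
claim that
\begin{equation}\label{eq:R}
|R_P|\ge\begin{cases}d(P)q^{kr}/4&\text{if $P$ is good},\\
d(P)q^{kr-28}&\text{if $P$ is bad}.\end{cases}
\end{equation}
For $w(P)\ne1$ this follows from the density of $\Omega_P$, as each block
contains $q^{kr}$ tuples.

Let $w(P)=1$. If a hyperplane $X$ of $N_P$ has a non-spanning image, then some
point $P'\ne P$ vanishes on $X$. The line $L=P+P'$ has $N_L=X$, so it is heavy.
Hence there are at most $\ell(P)$ such hyperplanes. Let $\cF$ consist of them
and of the $b(P)$ blocks. By (\ref{eq:codim}) and
Theorem~\ref{thm:structure}(b),
$$
\dim\varphi(N_P)=rt+1-\dim Z\ge r+1+j(t-1)-2t^2\ge r+2 .
$$
So Lemma~\ref{lem:BB} gives (\ref{eq:R}).

Now let $X$ be a stray block. For a point $P=Kf$ put $a=\dim f(X)\ge1$. Then $X$
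contains $q^{(k-a)r}$ tuples of $N_P^r$. By Theorem~\ref{thm:structure}(b), the
points with $a<t$ together account for at most
$q^{kr}\sum_{a\ge1}q^{2t^2-ja}\le\xi q^{kr}$ tuples. The points with $a=t$ are
good. If such a point has $d(P)>0$, then $N_P$ is not a block. By
Theorem~\ref{thm:structure}(a), these points account for at most
$11\epsilon[r+1]_QQ^{-r}q^{kr}\le13\epsilon q^{kr}$ tuples. Together with
(\ref{eq:R}) this gives
$$
\sum_Pd(P)\le\bigl(4(\xi+13\epsilon)+q^{28}\xi\bigr)\sigma\le\sigma/2 .\qedhere
$$
\end{proof}

\subsection{Counting heavy lines}

It remains to minimize the total cost. Points of weight at least two are
expensive, but they may create extra heavy lines and extra non-minimal points.
We show that this gain is always smaller than the expense. Let
$$
G=\sum_{P\text{ minimal},\ w(P)\ge2}q^{rw(P)} .
$$

\begin{lemma}\label{lem:nonmin}
The sum of $q^{rw(P)}$ over the bad points which are not minimal is at most
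$\xi G$. In particular, $\sum_{w(P)\ge2}q^{rw(P)}\le2G$.
\end{lemma}
\begin{proof}
Let $P=Kf$ be bad and not minimal. Choose a point $P'$ with
$N_{P'}\supseteq N_P$ and $w(P')$ as large as possible. Then $P'$ is minimal.
Indeed, if two points have the same kernel, then the line through them has a
point with a larger kernel. Hence $a=w(P')-w(P)\ge1$ and $w(P')\ge2$. Moreover
$\dim f(N_{P'})=a$. By Theorem~\ref{thm:structure}(b), the points assigned to
$P'$ contribute at most
$\sum_{a\ge1}q^{2t^2+(r-j)a}q^{r(w(P')-a)}\le\xi q^{rw(P')}$.
\end{proof}

We write $x\lesssim y$ if $x\le q^{ct^2}y$ for an absolute constant $c$, which
does not depend on $C$.

\begin{lemma}\label{lem:heavy}
Let $m=\lfloor\dim Z/t\rfloor$. The number of heavy lines is at most $[m]_Q+h$,
where $h\lesssim q^{-j}G$.
\end{lemma}
\begin{proof}
If $G=0$, then $Z$ is scattered by Lemma~\ref{lem:nonmin}, and
Lemma~\ref{lem:scat} applies. So let $G>0$, which implies $q^{-j}G\ge1$. Let
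$\cH$ be the set of $t$-dimensional subspaces $Y\subseteq Z$ with $\dim_KKY=2$.
Distinct heavy lines $L$ give distinct members $Z\cap L$ of $\cH$, so it is
enough to bound $|\cH|$. Call a number \emph{small} if it is
$\lesssim q^{-j}G$.

For $1\le w<t$, let $n_w$ be the number of $f\in E$, zero included, with
$\dim f(V)\le t-w$. By Theorem~\ref{thm:structure}(b),
$n_{t-w}\lesssim q^{(r-j)w}$. If $w\ge2$ and $n_w>1$, then
$n_wq^{rw}\lesssim G$ by Lemma~\ref{lem:nonmin}. Therefore
\begin{equation}\label{eq:small}
n_wn_{t-w}\text{ is small whenever $w\ge2$ and $n_w>1$.}
\end{equation}

A \emph{frame} of $Y\in\cH$ is an ordered basis $z_1,\dots,z_t$ whose first $w$
vectors form a basis of $Y\cap Kz_1$, for some $w$. Write
$z_i=\lambda_iz_1+\mu_iz_t$. The list $\theta$ of the pairs $(\lambda_i,\mu_i)$
is the \emph{type} of the frame, and there are at most $q^{2t^2}$ types. Frames
of type $\theta$ give distinct elements $(z_1,z_t)$ of the $\F_q$-space
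$$
S_\theta=\{(x,y)\in E^2:\lambda_ix+\mu_iy\in Z\text{ for all }i\}.
$$
We have $\mu_1=\dots=\mu_w=0$. The elements $\lambda_1,\dots,\lambda_w$ are
independent over $\F_q$, and so are $\mu_{w+1},\dots,\mu_t$. Hence there are at
most $n_w$ possibilities for $x$, and for each of them at most $n_{t-w}$
possibilities for $y$. Thus $|S_\theta|\le n_wn_{t-w}$.

A member of $\cH$ which is not scattered has a frame with $w\ge2$. By
(\ref{eq:small}), the number of these members is small. From now on we consider
only scattered members and their types, for which $w=1$. If $n_{t-1}>1$, then
their number is also small, by (\ref{eq:small}) and because $t-1\ge2$. So
assume that $n_{t-1}=1$, that is, no point has weight $t-1$.

Under this assumption every nonzero $(x,y)\in S_\theta$ is independent over $K$.
Otherwise the vectors $\lambda_ix+\mu_iy$ would span a subspace of dimension at
least $t-1$ inside one point. Thus $(x,y)$ gives a frame of type $\theta$, and
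the map $(x,y)\mapsto x$ is injective on $S_\theta$. Let $Z_\theta\subseteq Z$ be
its image. Each nonzero vector of $Z_\theta$ begins exactly one frame of type
$\theta$. In particular, a nonzero vector lies in at most $q^{2t^2}$ members.

Call a member $Y$ \emph{crowded} if it meets another member $Y'$ nontrivially.
We claim that the number of crowded members is small. Let $\Pi=K(Y+Y')$. Either
$\dim_K\Pi=2$ and $\dim(Y+Y')>t$, or $\dim_K\Pi=3$ and $\dim(Y+Y')=2t-1$. In both
cases (\ref{eq:BL}) shows that $\Pi$ contains a point $P$ of some weight
$w\ge2$. By (\ref{eq:codim}), $\codim N_\Pi\le t+1$, and so
$\dim N_P/N_\Pi\le w+1$.

All elements of $Y$ vanish on $N_\Pi$. If $v\in N_P\setminus N_\Pi$, then the map
$z\mapsto z(v)$ takes $Y$ into the kernel of $\Tr$, so it is not injective. Hence
$Y$ contains some $z\ne0$ with $\dim z(N_P)\le w$; this is trivially true also if
$N_P=N_\Pi$. By Theorem~\ref{thm:structure}(b), the number of such $z$ for a given
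$P$ is $\lesssim q^{(r-j)w}$. Summing over $P$ and using Lemma~\ref{lem:nonmin}
proves the claim.

Choose $\theta_0$ with $|Z_{\theta_0}|$ as large as possible. The number of
members is $\lesssim|Z_{\theta_0}|$. We may assume that it exceeds $[m]_Q$. Then
$m\ge1$ and $[m]_Q\ge|Z|/Q^2$, so $|Z|\lesssim|Z_{\theta_0}|$. Call $Y$
\emph{regular} if each of its nonzero vectors begins a frame of $Y$ of type
$\theta_0$. Two frames of the same type are related by a $K$-linear isomorphism.
So if one member is regular, then all members with a frame of type $\theta_0$
are regular. The regular members then form a spread of $Z_{\theta_0}$, and there
are at most $[m]_Q$ of them.

If $Y$ is not regular, it has a frame, of type $\theta$ say, whose first vector
begins no frame of $Y$ of type $\theta_0$. The same is then true of every frame
of type $\theta$. So each nonzero vector of $Z_\theta\cap Z_{\theta_0}$ lies in
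two different members, which are crowded. It follows that
$|Z_\theta\cap Z_{\theta_0}|$ is small, and hence so is
$$
|Z_\theta|\le\frac{|Z|}{|Z_{\theta_0}|}\,|Z_\theta\cap Z_{\theta_0}| .
$$
Summing over these types, the number of members which are not regular is small.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:lower}
If $t\ge3$, $\delta\ge1$ and $s\ge Ct^3$, then $\cC_q(n,n-t,r)\ge\Phi(\delta)$.
In a design which attains this bound, every block lies in some $N_P$, for a
linear system in which $Z$ is scattered of dimension $\delta$.
\end{theorem}
\begin{proof}
Put $\beta(P)=1+q[r][w(P)]$, so that $\sum_P\beta(P)=[r+1]_Q+q[r][\dim Z]$. We
have $\beta(P)\le2q^{rw(P)}$ always, and $\beta(P)\le q^{rw(P)}/8$ if $w(P)\ge2$.

If a good point $P$ is not minimal, say $N_P\subseteq N_{P'}$, then the line
$P+P'$ is heavy. Hence $\kappa(P)\ge\beta(P)-\ell(P)$ for all good points, and
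also for all minimal points of weight one. For the other minimal points,
$\kappa(P)\ge\beta(P)+q^{rw(P)}/8$. The remaining points have total $\beta$-value
at most $2\xi G$, by Lemma~\ref{lem:nonmin}. Finally, $\sum_P\ell(P)$ is $Q+1$
times the number of heavy lines. Lemmas~\ref{lem:cost} and~\ref{lem:heavy} now give
$$
|\B|\ge\Phi(\dim Z)+\frac G8-2\xi G-(Q+1)h+\frac\sigma2
\ge\Phi(\dim Z)+\frac G{10}+\frac\sigma2 ,
$$
since $j/t^2$ is large. The function $\Phi$ is strictly increasing, because
$$
\Phi(a+1)-\Phi(a)\ge q^{a+1}[r]-2q^{a+1}>0 .
$$
As $\dim Z\ge\delta$, the bound follows. Equality forces $\dim Z=\delta$ and
$G=\sigma=0$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C'$ such that, for every prime power $q$, every
$t\ge3$, every $r\ge C't^2$, and $t\lceil(r+1)/2\rceil\le n\le(r+1)t$,
$$
\cC_q(n,n-t,r)=\frac{q^{(r+1)t}-1}{q^t-1}
+\frac{q(q^r-1)(q^\delta-1)}{(q-1)^2}
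-(q^t+1)\frac{q^{t\lfloor\delta/t\rfloor}-1}{q^t-1},
$$
where $\delta=(r+1)t-n$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Since $s\ge r(t/2-1)\ge rt/6$, the
lower bound follows with $C'=6C$ from Theorem~\ref{thm:lower}, or from
Theorem~\ref{thm:BU} if $\delta=0$.
\end{proof}

\subsection{On the density of $q$-Tur\'an designs}

For fixed $s$ and $t$, the ratio $\cC_q(n,n-t,n-s)/\gb nt$ is nondecreasing in
$n$, by (\ref{eq:sch}). Its limit $\tau_q(s,t)$ is the least density of a set of
$t$-dimensional subspaces which blocks all $s$-dimensional subspaces.

\begin{cor}\label{cor:density}
Let $t\ge3$ and $s\ge Ct^3$. Then, for every $\delta\ge1$,
$$
\cC_q(n,n-t,r)=[r+1]_Q+\bigl(1+O(q^{1-r}+q^{t+1-s})\bigr)\,q[r][\delta],
$$
and
$$
\tau_q(s,t)=\frac{\prod_{i=1}^t(1-q^{-i})}{q^{t(s-t)}}
\left(\frac1{1-q^{-t}}+\frac{q^{t+1-s}}{(q-1)^2}\bigl(1+O(q^{t+1-s})\bigr)\right).
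$$
The implied constants are absolute.
\end{cor}
\begin{proof}
We have $q[r][\delta]\ge q^{r+\delta-1}$, and the last term of (\ref{eq:Phi}) is
$O(q^\delta)$. So Theorem~\ref{thm:lower} gives the lower estimate. The upper
estimate follows from Theorem~\ref{thm:upper} if
$\delta\le t\lfloor(r+1)/2\rfloor$. Otherwise $\delta\ge r$, and we use
Theorem~\ref{thm:random}, noting that
$$
[r+1]_Q[t]q^{-n}\le\frac{q^\delta}{q-1}\qquad\text{and}\qquad
Q^rq^{2(t-s)}=q^{r+\delta}q^{t-s}.
$$
For the second formula, divide by
$\gb nt\sim q^{t(n-t)}/\prod_{i=1}^t(1-q^{-i})$ and let $n\to\infty$.
\end{proof}

\section{Tables}
\label{sec:tables}

Construction~\ref{con:main} does not require $r$ to be large. The table compares
some of its values for $q=2$ with the upper bounds listed in~\cite{Etz}. We do not
claim that these small designs are optimal.

\begin{center}
\begin{tabular}{|c|c|c||c|c|}
\hline
$(n,k,r)$&$t$&$\delta$&bound in~\cite{Etz}&$\Phi(\delta)$\\
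\hline\hline
$(8,5,3)$&3&4&843&786\\
$(9,6,3)$&3&3&829&674\\
$(10,7,3)$&3&2&669&627\\
$(9,5,3)$&4&7&6379&6130\\
$(10,6,3)$&4&6&6365&5234\\
$(9,6,4)$&3&6&7170&6490\\
$(10,7,4)$&3&5&7003&5602\\
$(10,7,5)$&3&8&59127&53178\\
\hline
\end{tabular}
\end{center}

\begin{remark}
Some restriction on $r$ is necessary in Theorem~\ref{thm:main}. For $q=2$ and
$(n,k,r)=(8,4,3)$ we have $\Phi(\delta)=7650$, whereas $\cC_2(8,4,3)\le6897$
by~\cite{Etz}.
\end{remark}

\section{Conclusion and Problems for Future Research}
\label{sec:conclusion}

We determined $\cC_q(n,n-t,r)$ for $t\ge3$ and $r\ge C't^2$, down to about half of
the dimension required by normal spreads. Below this range we obtained the
structure of optimal designs and two terms of their size when $s\ge Ct^3$, but not
the exact value. The following questions remain.
\begin{enumerate}
\item If $n<(r+1)t/2$, then by (\ref{eq:BL}) points of weight at least two are
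unavoidable. Each of them carries a covering problem of smaller codimension. Does
this lead to an exact recursion for $\cC_q(n,n-t,r)$ when $s$ is large? Is
$\tau_q(s,t)$ then a rational function of $q$?
\item Does Theorem~\ref{thm:main} hold for all $r$ above an absolute constant? This
would give the exact value for fixed $r$ whenever $k/n\ge1-2/(r+2)$ and $t\ge3$.
\item Lemma~\ref{lem:tight} needs $s$ to be a large multiple of $t$. What is the
smallest ratio $s/t$ for which all optimal designs are close to linear systems?
\end{enumerate}

\end{document}
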